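\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Vortex switching without azimuthal breakup in nonlinear annular couplers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a step-index annular Kerr coupler can switch a vortex of any
charge $\ell$, launched into either ring, without azimuthal breakup. It
suffices that the rings be large, weakly coupled and phase matched, with
radii obeying $R_2^2/R_1^2<(2\ell+1)/(2\ell-1)$. With a finite cladding the
vortex survives at all distances, even far above the switching power. With
an infinite cladding it survives for a number of coupling lengths that is
exponentially large in the ring separation. We derive the limiting switching
law and show that the bound on the radii is sharp for protection by the
conservation laws.
\end{abstract}

\maketitle

A vortex beam carries orbital angular momentum, which one would like to
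route with light alone. The obstacle is the azimuthal instability that splits
such beams in self-focusing media~\cite{PIO}. It also occurs in ring-core
fibers~\cite{Kibler} and in side-by-side couplers~\cite{JEOS}. Salgueiro and
Kivshar~\cite{SK} proposed a coupler made of two concentric rings. Their
simulations for charge one showed that, over half a beat length, switching
sets in below the breakup power for an inner-ring input, but not for an
outer-ring input.

Related work on coupled rings, mostly for condensates, has found both stable
and unstable regimes by linear analysis and
simulation~\cite{Lesanovsky,Brand,Nicolau}. Stable power exchange between
vortices was recently simulated with competing
nonlinearities~\cite{Otajonov}. The closest rigorous results concern a single
ring~\cite{Hong}, energy minimizers at fixed angular momentum~\cite{Nenciu},
and beating within the lowest doublet of a double well~\cite{GMS,BS}. They do
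not cover vortex switching. A switching beam is not stationary, and a vortex
doublet is an excited state, with modes of smaller charge below it into which
it can decay.

This Letter has two aims. The first is to give a design for which breakup is
excluded in the full two-dimensional equation, with no symmetry imposed on
the input noise. The second is to prove that the same device switches power
and angular momentum with arbitrarily high contrast from either ring. We know
of no earlier proof of either property. The main tool is the classical
energy--momentum method~\cite{Bloch,GSS}, applied to the whole doublet rather
than to one stationary state. For an infinite cladding, where that method
fails, we replace the angular momentum by a bounded and almost conserved
quantity.

We use the model of Ref.~\cite{SK},
\begin{equation}\label{nls}
i\partial_z\psi=h\psi-|\psi|^2\psi,\qquad h=-\nabla_\perp^2-V(r).
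\end{equation}
Here $V=1$ in the cores $|r-R_n|<w_n/2$, $n=1,2$, and $V=0$ elsewhere. Any
other index step reduces to this one by rescaling. We fix a charge
$\ell\ge1$ and an inner width $w_1$. A straight slab of width $w_n$ has a
lowest level $-b_n^2$, with $b_n$ increasing in $w_n$. Let $y_n(r)$ be its
positive normalized mode, centered at $R_n$. Writing $b=b_1$, $R=R_1$ and
$d=R_2-R_1$, we consider couplers with
\begin{equation}\label{family}
R\to\infty,\quad \frac{R_2}{R_1}\to\lambda\in[1,2),\quad
\liminf\frac{bd}{\ln R}>2 .
\end{equation}
All statements hold for sufficiently large $R$. The symbol $o(1)$ refers to
this limit and is uniform in $z$. The positive constants $c,C,C_0$ do not
depend on $R$ or $z$.

Define $\Omega$ and $\Delta$ by
\begin{equation}\label{OD}
\Omega+\Delta=\frac{2\ell+1}{R_2^2},\qquad
\Omega-\Delta=\frac{2\ell-1}{R_1^2}.
\end{equation}
Our design rule is
\begin{equation}\label{rule}
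\lambda^2<\frac{2\ell+1}{2\ell-1},
\end{equation}
which makes $\Delta$ positive and of order $R^{-2}$. The cladding is either
infinite, as in Ref.~\cite{SK}, or finite. In the finite case $\psi=0$ at a
radius $R_c$ with $R_2+d\le R_c\le b/\Omega$. The upper limit is of order
$R^2$, so the boundary may be very far from the cores.

Let $\|\cdot\|$ and $\|\cdot\|_4$ be the $L^2$ and $L^4$ norms, and let
$M=-i\partial_\phi$. For finite-energy ($H^1$) inputs below the collapse
power, Eq.~(\ref{nls}) has a unique solution, continuous in $H^1$ for all
$z$, in the plane and in a disk~\cite{Cazenave}. It conserves $P=\|\psi\|^2$
and $H=\langle\psi,h\psi\rangle-\frac12\|\psi\|_4^4$. By rotational symmetry
it also conserves $L=\langle\psi,M\psi\rangle$, which is always finite in the
disk. We denote by $P_n$ and $L_n$ the parts of $P$ and $L$ in the band
$|r-R_n|<d/4$.

The linear modes of charge $m$ have the form
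$f(r)e^{im\phi}/\sqrt{2\pi r}$, where $f$ is an eigenfunction of
$h_m=-\partial_r^2+(m^2-\frac14)/r^2-V$. Let $f_\pm$ be the two lowest modes
of $h_\ell$, with levels $E_+<E_-$. We show below that the outer width can be
tuned, with $w_2=w_1+o(1)$, so that $f_+$ divides its power equally between
the rings. We adopt this phase-matched width. The coupling constant is then
\begin{equation}\label{kappa}
\kappa=\tfrac12(E_--E_+)=e^{-[b+o(1)]d},
\end{equation}
so that $\kappa R^2\to0$. The vortices
$u_{1,2}=(f_+\pm f_-)e^{i\ell\phi}/\sqrt{4\pi r}$ are orthonormal, and each
occupies one ring. We write
\begin{equation}\label{split}
\psi=\sqrt P\,(a_1u_1+a_2u_2)e^{-i(E_++\kappa)z}+\xi,
\end{equation}
with $\xi\perp u_{1,2}$. The remainder $\xi$ contains all other charges, the
higher radial modes and the radiation.

To measure the distortion of the beam, we introduce
\begin{equation}\label{K}
K=h-E_+-\Omega S,
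\end{equation}
where $S=M-\ell$ for a finite cladding and $S=R\sin[(M-\ell)/R]$ for an
infinite one. Put
\[
X=\langle\psi,K\psi\rangle,\quad Y=\langle\xi,K\xi\rangle,\quad
\nu=\frac{X}{P\Delta}.
\]
Under condition~(\ref{rule}) we will prove that
\begin{equation}\label{gap}
X=\kappa P|a_1-a_2|^2+Y,\quad Y\ge[1-o(1)]\Delta\|\xi\|^2 .
\end{equation}
Thus $\nu$ bounds the fraction of the power outside the two vortices. A clean
input $\sqrt P\,u_j$ has $\nu=\kappa/\Delta\to0$.

\medskip
\noindent\textbf{Result I (no breakup).}
\emph{Assume (\ref{rule}). There are constants $C_0,c$ such that, for every
finite-energy input with $\varepsilon\equiv C_0PR\le1/4$ and
$\nu_0=\nu(0)$, the following holds. With a finite cladding,}
\begin{equation}\label{finite}
\nu(z)\le\frac{\nu_0+\varepsilon}{1-\varepsilon}\quad\text{for all }z.
\end{equation}
\emph{With an infinite cladding and $\nu_0\le1$,}
\begin{equation}\label{infinite}
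\nu(z)\le3(\nu_0+\varepsilon)\quad\text{for }
0\le z\le\frac{cR^{9/4}}{P\sqrt{\nu_0+\varepsilon}} .
\end{equation}

For the switching we need the nonlinear coefficients
$g_n=(2\pi R_n)^{-1}\int y_1^4\,dr$ and the parameters
\[
q=\frac{(g_1+g_2)P}{2\kappa},\quad
\mu_1=\frac{2\lambda}{1+\lambda},\quad \mu_2=\frac{2}{1+\lambda}.
\]
At fixed $q$ the power is of order $\kappa R$. The power allowed by Result~I
exceeds this by a factor of order $1/(\kappa R^2)\to\infty$.

\medskip
\noindent\textbf{Result II (switching).}
\emph{Assume (\ref{rule}) and fix $q>0$. Launch the beam into either ring
$j$, so that $a_j(0)\to1$ and $\nu_0\to0$.}

\emph{(a) On every bounded interval of $\zeta=\kappa z$, the amplitudes $a_n$
converge uniformly to the solution of}
\begin{equation}\label{dimer}
i\,\frac{da_n}{d\zeta}+a_{3-n}+q\mu_n|a_n|^2a_n=0
\end{equation}
\emph{that starts from $a_j=1$, $a_{3-j}=0$. Moreover,
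$P_n/P=|a_n|^2+o(1)$ and $L_n/P=\ell|a_n|^2+o(1)$.}

\emph{(b) Suppose also that $Y(0)=o(\kappa P)$. Let $z$ range over all
distances for a finite cladding, and over $0\le z\le\kappa^{-3/2}$ for an
infinite one. Then the formulas for $P_n$ and $L_n$ remain valid, and}
\begin{equation}\label{leak}
\frac{\|\xi\|^2}{P}\le
\bigl[1+q\max(0,1-\mu_j)+o(1)\bigr]\frac{\kappa}{\Delta}.
\end{equation}
\emph{If the function}
\begin{equation}\label{W}
W(\rho)=q\rho(\mu_j-\rho)-2\sqrt{\rho(1-\rho)}
\end{equation}
\emph{has a smallest zero $\rho_*$ in $(0,1)$ and this zero is simple, then
the largest transferred fraction, $\sup_z|a_{3-j}|^2$, tends to $\rho_*$.}

\medskip
\noindent\textbf{Result III (sharpness).}
\emph{If the inequality (\ref{rule}) is strictly reversed and $PR\to0$, there
is a field with the same $P$, $H$ and $L$ as $\sqrt P\,u_j$ that has no
component of charge $\ell$.}
\medskip

We begin the proofs with the linear modes, for which (\ref{rule}) is not
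needed. Choose smooth radial cutoffs with $\chi_0^2+\chi_1^2+\chi_2^2=1$,
varying on the scale $\sqrt d$. For $n=1,2$, let $\chi_n=1$ where
$|r-R_n|\le d/2-\sqrt d$ and $\chi_n=0$ where $|r-R_n|\ge d/2$. Then
$R/2\le r\le3R$ on the supports of $\chi_{1,2}$, and $V=0$ on the support of
$\chi_0$. With $U=\sum_n(\chi_n')^2\le C/d$, the standard localization
formula~\cite{CFKS} reads
\begin{equation}\label{ims}
\langle\psi,h\psi\rangle=\sum_{n=0}^2
\langle\chi_n\psi,(h-U)\chi_n\psi\rangle .
\end{equation}

Let $A_n$ be the slab operator with ground state $y_n$, and let
$|w_2-w_1|\le\eta$ with $\eta$ small and fixed. There is a
$\gamma\in(0,b^2]$ such that $A_n+b_n^2\ge\gamma$ orthogonally to $y_n$. We
reduce $\eta$ until $|b_2^2-b^2|\le\gamma/16$ and the last condition in
(\ref{family}) also holds with $b_2$. Let $f_\perp$ be the part of $f$
orthogonal to $y_n$. For any potential with $|B|\le\gamma/4$, the
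Cauchy--Schwarz inequality gives
\begin{multline*}
\langle f,(A_n+b_n^2+B)f\rangle\ge\tfrac{\gamma}{4}\|f_\perp\|^2\\
+\bigl(\langle y_n,By_n\rangle-\tfrac4\gamma\|By_n\|^2\bigr)\|f\|^2 .
\end{multline*}
Take $B=(m^2-\frac14)/r^2-U$ on the support of $\chi_n$, and $B=0$ elsewhere.
By (\ref{family}), the power of $y_n$ outside the region $\chi_n=1$ is
$o(R^{-2})$. Hence, for each fixed $m$ and each $f$ supported in the support
of $\chi_n$,
\begin{multline}\label{local}
\langle f,(h_m-U)f\rangle\ge\tfrac\gamma4\|f_\perp\|^2\\
+[e_n(m)-o(R^{-2})]\|f\|^2,
\end{multline}
where $e_n(m)=-b_n^2+(m^2-\frac14)/R_n^2$. The trial function $\chi_ny_n$ has
mean energy $e_n(m)+o(R^{-2})$, and therefore
\begin{equation}\label{upper}
E_+\le e_n(\ell)+o(R^{-2}),\qquad n=1,2 .
\end{equation}

The two trial functions have disjoint supports, so $h_\ell$ has two levels
below $-b^2+\gamma/16+o(1)$. By (\ref{ims}) and (\ref{local}), every $f$ with
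$\chi_nf\perp y_n$ for $n=1,2$ has mean energy at least
$-b^2+3\gamma/16-o(1)$. By the min--max principle, the doublet is separated
from the rest of the spectrum of $h_\ell$ by at least $\gamma/8-o(1)$. Since
$\|(h_\ell+b_n^2)\chi_ny_n\|\to0$, the span of $f_\pm$ approaches that of
$\chi_1y_1$ and $\chi_2y_2$.

For $w_2=w_1-\eta$ the positive mode $f_+$ concentrates in the inner ring,
and for $w_2=w_1+\eta$ in the outer one. Its level is simple, so it depends
continuously on $w_2$. Some intermediate width therefore puts exactly half
its power in $r<R+d/2$. For this width, with a suitable sign of $f_-$,
\begin{equation}\label{modes}
f_\pm=(\chi_1y_1\pm\chi_2y_2)/\sqrt2+o(1).
\end{equation}
This holds in $L^2$, and also uniformly because all these functions are
bounded in $H^1$. As $f_+$ overlaps both trial functions, $E_++b_n^2\to0$ for
both $n$, whence $w_2\to w_1$. Inserting $f_+$ in (\ref{ims}) and
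(\ref{local}) gives
$\sum_{n=1,2}[e_n(\ell)-E_+-o(R^{-2})]\|\chi_nf_+\|^2\le0$. Thus
(\ref{upper}) is an equality for both $n$.

To obtain (\ref{kappa}) we use the Wronskian identity
\[
f_+^2\,(f_-/f_+)'=-2\kappa\int_0^rf_+f_-\,dr .
\]
Between the cores, by (\ref{modes}), the integral lies between $1/4-o(1)$ and
$1/2+o(1)$, while $f_-/f_+$ goes from $1+o(1)$ to $-1+o(1)$. So $1/\kappa$ is
of the order of $\int f_+^{-2}dr$ taken across the barrier. There
$f_+''=[b^2+o(1)]f_+$, and the edge values are bounded above and away from
zero. Comparison with hyperbolic cosines shows that the minimum of $f_+$, and
its values within unit distance of the midpoint, are $e^{-[b+o(1)]d/2}$. This
proves (\ref{kappa}).

The maximum principle also makes $f_\pm$ exponentially small in $R$ for
$r<R/2$, and $E_\pm<0$ gives $\int f_\pm^2r^{-2}dr\le C$. Define
$v_{n,m}=\chi_ny_ne^{im\phi}/\sqrt{2\pi r}$. These two bounds and
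(\ref{modes}) yield
\begin{equation}\label{quartic}
\|u_n-v_{n,\ell}\|_4^4=o(R^{-1}),\quad
\|v_{n,\ell}\|_4^4=g_n+o(R^{-1}).
\end{equation}

Next we assume (\ref{rule}) and prove that $K$ is nonnegative. Since $K$
commutes with $M$, we may treat each azimuthal harmonic $\psi_k$, of charge
$m=\ell+k$, separately. On this harmonic $S$ is a number $s(k)$, with
$|s(k)|\le|k|$ and $s(k)\to k$ for fixed $k$. In a finite cladding,
\[
\Omega s(k)\le\frac{m^2}{2r^2}+\frac{\Omega^2r^2}{2}
\le\frac{m^2}{2r^2}+\frac{b^2}{2}.
\]
In an infinite one, $\Omega|s(k)|\le\Omega R\to0$. In both cases it follows
that
\begin{equation}\label{grad}
\|\nabla\psi\|^2\le C(X+P),
\end{equation}
and that the cladding term of (\ref{ims}) obeys
\begin{equation}\label{clad}
\langle\chi_0\psi,(K-U)\chi_0\psi\rangle\ge c\|\chi_0\psi\|_{H^1}^2 .
\end{equation}

For the ring terms we write $h_m=h_0+m^2/r^2$ and use (\ref{local}) for $h_0$
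together with (\ref{upper}). Uniformly in $m$, this gives
\begin{equation}\label{ring}
K-U\ge\frac{m^2}{r^2}-\Omega|k|-\frac{C}{R^2}
\ge\frac{m^2}{2r^2}-\frac{C'}{R^2}
\end{equation}
on the supports of $\chi_{1,2}$. The right side exceeds $\Delta$ once $|m|$
is larger than a fixed number. For the finitely many remaining $m\ne\ell$,
Eqs.~(\ref{local}) and (\ref{upper}) give the lower bound
\[
\frac{k(2\ell+k)}{R_n^2}-\Omega k-o(R^{-2})\ge|k|\Delta-o(R^{-2}).
\]
The last inequality follows directly from (\ref{OD}), for either sign of $k$.
This is where the design rule enters: in a frame rotating at the rate
$\Omega$, charge $\ell$ has the lowest energy in both rings at once. For
$m=\ell$ we have $K=h-E_+$, with eigenvalues $0$ and $2\kappa$ and then a gap
of order one. This proves (\ref{gap}).

Adding (\ref{clad}) and (\ref{ring}), we also find
\begin{equation}\label{ang}
\|\chi_0\psi\|_{H^1}^2+\|r^{-1}\partial_\phi\psi\|^2\le C(X+P/R^2).
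\end{equation}
Apply this to each $\psi_k$ with $k\neq0$, for which
$\|\psi_k\|^2/R^2\le C\langle\psi_k,K\psi_k\rangle$. Summing over $k$ gives
\begin{equation}\label{side}
\sum_{k\ne0}\Bigl(\|\chi_0\psi_k\|^2
+\frac{k^2}{R^2}\sum_{n=1,2}\|\chi_n\psi_k\|^2\Bigr)\le CX .
\end{equation}

The Kerr term is controlled by an anisotropic Gagliardo--Nirenberg
inequality, an idea used for a single ring in Ref.~\cite{Hong}. We have
$\|\psi\|_4^4\le I_1I_2$, where
\begin{align*}
I_1&=\int\sup_\phi|\psi|^2dr
\le\frac{\|r^{-1/2}\psi\|^2}{2\pi}+2\|\psi\|\,\|r^{-1}\partial_\phi\psi\|,\\
I_2&=\int\sup_r\,(r|\psi|^2)\,d\phi\le2\|\psi\|\,\|\partial_r\psi\| .
\end{align*}
Splitting with the cutoffs, and integrating by parts in the $\chi_0$ term,
\[
\|r^{-1/2}\psi\|^2\le2P/R+2\|\chi_0\psi\|\,\|\partial_r(\chi_0\psi)\| .
\]
Hence $I_1^2\le CP(X+P/R^2)$ by (\ref{ang}), and $I_2^2\le CP(X+P)$ by
(\ref{grad}). Since $(X+P/R^2)(X+P)\le(P/R+RX)^2$, every field satisfies
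\begin{equation}\label{GN}
\|\psi\|_4^4\le CR^{-1}P\,(P+R^2X).
\end{equation}

We can now prove Result~I. Consider
\[
F=H-E_+P-\Omega\langle\psi,S\psi\rangle=X-\tfrac12\|\psi\|_4^4 .
\]
By (\ref{GN}), with a suitable $C_0$,
\begin{equation}\label{sandwich}
\nu-\varepsilon(1+\nu)\le\frac{F}{P\Delta}\le\nu .
\end{equation}
For a finite cladding $F$ is a combination of $H$, $P$ and $L$. It is
therefore constant, and (\ref{finite}) follows.

For an infinite cladding, $H-\Omega L$ is unbounded below, because distant
radiation can carry angular momentum at almost no cost in energy. This is the
reason for the sine in the definition of $S$. Let $T=e^{i(M-\ell)/R}$, a
rotation by the angle $1/R$ times a phase. Then
$\langle\psi,S\psi\rangle=R\,\mathrm{Im}\langle\psi,T\psi\rangle$. As $T\psi$
also solves (\ref{nls}),
\[
\frac{d}{dz}\langle\psi,T\psi\rangle
=i\int\psi^*\,T\psi\,\bigl(|T\psi|^2-|\psi|^2\bigr).
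\]
Put $D=T\psi-\psi$. Using
$2\,\mathrm{Re}(\psi^*T\psi)=|T\psi|^2+|\psi|^2-|D|^2$ and
$\|T\psi\|_4=\|\psi\|_4$, we obtain the exact identity
\begin{equation}\label{cubic}
\frac{dF}{dz}=\frac{\Omega R}{2}\int|D|^2\bigl(|T\psi|^2-|\psi|^2\bigr).
\end{equation}
The drift is thus cubic in the azimuthal distortion:
$|dF/dz|\le\Omega R\,\|\psi\|_4\|D\|_4^3$.

Since $|e^{ik/R}-1|\le\min(2,|k|/R)$, Eq.~(\ref{side}) gives
$\|D\|^2\le CX$. Also $\langle D,KD\rangle\le4X$, so $\|\nabla D\|^2\le CX$
by (\ref{grad}) applied to $D$. The planar inequality
$\|D\|_4^4\le C\|D\|^2\|\nabla D\|^2$ then gives $\|D\|_4\le C\sqrt X$. As
long as $\nu\le4$, Eq.~(\ref{GN}) gives $\|\psi\|_4\le CR^{-1/4}P^{1/2}$, and
so
\begin{equation}\label{drift}
\frac{1}{P\Delta}\left|\frac{dF}{dz}\right|\le CR^{-9/4}P\,\nu^{3/2}.
\end{equation}
Suppose that $\nu\le3(\nu_0+\varepsilon)$ up to some distance within the
range in (\ref{infinite}). For small $c$, the quantity $F/(P\Delta)$ has then
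changed by at most $\nu_0+\varepsilon$. Equation~(\ref{sandwich}) improves
the bound to $\nu\le\frac83(\nu_0+\varepsilon)$, and continuity proves
(\ref{infinite}).

Result~I also preserves the phase structure of the beam. Consider the
amplitude $\int\chi_ny_n\psi\sqrt r\,dr$ along ring $n$. By (\ref{side}) and
the Cauchy--Schwarz inequality, its harmonics with $k\ne0$ sum to at most
$C\sqrt{\nu P}$ at every angle. Its $k=0$ harmonic has modulus
$\sqrt{P/2\pi}\,[|a_n|+o(1)]$. The winding number is therefore exactly $\ell$
whenever $|a_n|>C\sqrt\nu+o(1)$.

We turn to Result~II. Here $\varepsilon$ is of order $\kappa R^2\to0$, and
the range of $\kappa z$ in (\ref{infinite}) is at least $cR^{5/4}$. So
$\nu\to0$ uniformly on the intervals considered in part (a). Applying
(\ref{GN}) to $\xi$ and using (\ref{gap}), we find
$\|\xi\|_4^4\le CP^2\nu^2/R$. The functions $v_{1,\ell}$ and $v_{2,\ell}$
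have disjoint supports, so (\ref{quartic}) and H\"older's inequality give
\begin{align}
\langle u_n,|\psi|^2\psi\rangle e^{i(E_++\kappa)z}
&=g_nP^{3/2}\bigl[|a_n|^2a_n+o(1)\bigr],\nonumber\\
\frac{\|\psi\|_4^4}{\kappa P}&=q\sum_n\mu_n|a_n|^4+o(1).\label{kerr}
\end{align}
Now project (\ref{nls}) on $u_n$, using
$hu_n=(E_++\kappa)u_n-\kappa u_{3-n}$. This gives (\ref{dimer}) with an error
$o(1)$, and Gronwall's inequality proves the convergence. The formula for
$P_n$ follows from (\ref{gap}) and (\ref{modes}). That for $L_n$ follows from
(\ref{side}), since
$|L_n-\ell P_n|\le\sum_k|k|\,\|\chi_n\psi_k\|^2\le C\nu P$.

In part (b), $\nu_0$ is also of order $\kappa R^2$. The range in
(\ref{infinite}) is then of order $R^{1/4}\kappa^{-3/2}$, so
$\nu\le C\kappa R^2$ at all the stated distances. In the infinite cladding,
(\ref{drift}) shows that $F$ changes by at most
$CR^{-1/4}\kappa P=o(\kappa P)$. Put $\rho=|a_{3-j}|^2$. We combine
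(\ref{gap}) and (\ref{kerr}) with $\mu_1+\mu_2=2$ and
$|a_1-a_2|^2\ge1-2\sqrt{\rho(1-\rho)}-o(1)$ to get
\[
\frac{F}{\kappa P}\ge1-\frac{q\mu_j}{2}+W(\rho)+\frac{Y}{\kappa P}-o(1).
\]
At the input $F/(\kappa P)=1-q\mu_j/2+o(1)$. Therefore
\begin{equation}\label{trap}
W(\rho)+\frac{Y}{\kappa P}\le o(1).
\end{equation}
Since $-W\le1+q\max(0,1-\mu_j)$, this proves (\ref{leak}).

Because $Y\ge0$, Eq.~(\ref{trap}) also prevents the continuous function
$\rho(z)$ from crossing the interval just above $\rho_*$, on which $W>0$.
Thus $\sup_z\rho\le\rho_*+o(1)$. On the other hand, the conserved power and
energy of (\ref{dimer}) give
\begin{equation}\label{orbit}
(d\rho/d\zeta)^2=4\rho(1-\rho)-q^2\rho^2(\mu_j-\rho)^2 .
\end{equation}
The right side is positive on $(0,\rho_*)$ and has simple zeros at both ends.
The orbit therefore reaches $\rho_*$ at a finite $\zeta$, and part (a)
supplies the matching lower bound.

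To prove Result~III, normalize the $v_{n,m}$ and consider
\begin{multline*}
\psi_t=\sqrt{P/2}\,\bigl[(v_{1,\ell-1}+v_{2,\ell+1})\cos t\\
+(v_{1,\ell-2}+v_{1,\ell+2})\sin t\bigr].
\end{multline*}
This field has power $P$, angular momentum $\ell P$ and no component of
charge $\ell$. Its Kerr energy per unit power is $O(P/R)=o(R^{-2})$. Since
(\ref{upper}) is an equality,
\[
H/P-E_+=\Delta\cos^2t+4R^{-2}\sin^2t+o(R^{-2}).
\]
Now $\Delta<-cR^{-2}$, whereas the input $\sqrt P\,u_j$ has
$H/P-E_+=o(R^{-2})$. The two energies therefore coincide for some
$t\in(0,\pi/2)$. Beyond the bound (\ref{rule}), the three conservation laws
thus permit a complete loss of the vortex. We do not claim that this loss
always occurs.

The switching curves now follow from Eq.~(\ref{dimer}), which is the familiar
coupled-mode system~\cite{Jensen} with unequal nonlinearities. Take a device
of length $\pi/(2\kappa)$. For small $q$, a fraction $1-O(q^2)$ of the power
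and angular momentum leaves through the other ring. For large $q$, the
transferred fraction never exceeds $\rho_*\simeq4/(\mu_jq)^2$. The contrast
can thus be made arbitrarily high for either input.

The two inputs differ in their thresholds. The zeros of $W$ in $(0,1)$ solve
$q=2\sqrt{(1-\rho)/\rho}\,/(\mu_j-\rho)$. For $\mu_j<9/8$, the right side
decreases from infinity to a local minimum $q_c$ at $\rho_c$, where
\begin{equation}\label{qc}
\rho_c=\frac{3-\sqrt{9-8\mu_j}}{4},\quad
q_c=\frac{1}{\sqrt{\rho_c^3(1-\rho_c)}} .
\end{equation}
At $q_c$ the right side of (\ref{orbit}) has a double zero, and the maximal
transfer jumps. Above $q_c$, Result~II(b) keeps the transfer below $\rho_c$.
For $\lambda=1$ we recover Jensen's value $q_c=4$. For $1<\lambda<9/7$, the
threshold is below $4$ for the inner ring and above $4$ for the outer ring.
For $\lambda\ge9/7$, the maximal transfer from the inner ring varies
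continuously with power. The leakage bound (\ref{leak}) also favors the inner
ring: its prefactor is $1$, against $1+q(\lambda-1)/(\lambda+1)$ for the outer
ring.

The coupler simulated in Ref.~\cite{SK} has $R_1=6.5$, $R_2=12.5$ and a
supermode splitting of about $0.04$. Hence $R_2^2/R_1^2\simeq3.7>3$ and
$\kappa R_2^2\simeq3$. It meets neither of our two conditions, so the breakup
seen there is consistent with Result~I. The drift of the total angular
momentum reported there after breakup must be numerical, since
Eq.~(\ref{nls}) conserves $L$. Our power range $P\lesssim1/R$ has the same
order as the modulational threshold of the reduced single-ring
equation~\cite{Kibler}, so we do not expect this scaling to be improvable.

Our results are asymptotic, and we have not computed how large $R$ must be.
They assume a scalar, lossless and exactly circular guide. They bound the
distortion of the vortex, but do not assert that the beating stays periodic
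forever. For an infinite cladding they cover a finite distance, about
$\kappa^{-1/2}$ coupling lengths for a clean input. Slow radiative
instabilities~\cite{CM} may act beyond it.

To summarize, azimuthal breakup is not an intrinsic limit on nonlinear vortex
switching. In large phase-matched rings with $\kappa R^2\ll1$ and
$R_2^2/R_1^2<(2\ell+1)/(2\ell-1)$, a vortex of any charge switches from
either ring according to the two-mode law. With a finite cladding it keeps
its shape and its charge at every propagation distance.

\end{document}
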